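\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{exmp}{Example}
\newtheorem{rem}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Bh}{\mathbf{h}}
\newcommand{\Bu}{\mathbf{u}}
\newcommand{\Bv}{\mathbf{v}}
\newcommand{\Bc}{\mathbf{c}}
\newcommand{\BA}{\mathbf{A}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\BC}{\mathbf{C}}
\newcommand{\BE}{\mathbf{E}}
\newcommand{\BG}{\mathbf{G}}
\newcommand{\BH}{\mathbf{H}}
\newcommand{\BI}{\mathbf{I}}
\newcommand{\BP}{\mathbf{P}}
\newcommand{\BQ}{\mathbf{Q}}
\newcommand{\BY}{\mathbf{Y}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CS}{\mathcal{S}}
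\newcommand{\CT}{\mathcal{T}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\hi}{\mathrm{hi}}
\newcommand{\lo}{\mathrm{lo}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\mult}{mult}

\begin{document}

\title{A Square-Root Law for\\ Linear Coded Caching in Large MISO Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When $L$ transmit antennas serve $K$ users who jointly cache $t$ copies of a library, one-shot linear delivery achieves $t+L$ degrees of freedom (DoF). This additive value has been the design target of multi-antenna coded caching. We study the limit of \emph{all} linear schemes with uncoded placement over a fixed channel, and show that it follows a square-root law. A scheme built from matrix factorizations of quadratic forms achieves $\sqrt{Kt}$ DoF on almost every channel whenever $K\le L(L+1)/2$. It uses neither channel variation nor lattice codes. Conversely, for any $\delta>0$ and $L\le K^{1-\delta}$, no linear scheme exceeds $2\sqrt{Kt}+o(K)$, whatever its subpacketization. For a fixed cache fraction, this determines the linear DoF within a factor of $2+o(1)$ for all arrays with between $\sqrt{2K}$ and $K^{1-\delta}$ antennas. For $K=L(L+1)/2$ we prove that the linear DoF is $\Theta(L\sqrt t)$ for every $t\ge1$. At $t=L$, this exceeds the one-shot optimum by a factor of order $\sqrt L$.
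\end{abstract}

\section{Introduction}

Coded caching turns memory at the receivers of a network into a communication resource. Maddah-Ali and Niesen~\cite{MN14} showed that if each of $K$ users stores a fraction $\gamma$ of a library, a single-antenna transmitter can serve $t+1$ users at once, where $t=K\gamma$. With $L$ transmit antennas, zero-forcing raises this number to $t+L$~\cite{SMK16,SCK19}. Under uncoded placement, these $t+L$ degrees of freedom (DoF) are optimal among \emph{one-shot} linear schemes, in which each packet is decoded from a single transmission~\cite{NMA17,LBE22}.

Much of the later literature asks how cheaply $t+L$ can be attained. The cyclic caching scheme of Salehi et al.~\cite{SPSET22}, which is our starting point, attains it for $L\ge t$ with at most $K(t+L)$ packets per file. Its authors note that interference alignment can give a larger DoF~\cite{HND18}, and they restrict attention to one-shot schemes for reasons of complexity. The alignment scheme of~\cite{HND18} achieves a DoF of order $\min\{K,L(t+1)\}$, but it relies on a channel that keeps changing during delivery.

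This leaves a basic question about the slow-fading model in which multi-antenna caching schemes are designed. Suppose that the channel is fixed, that the transmitter beamforms, and that each receiver may combine its observations linearly. How do the gains of caching and of multiple antennas combine?

We show that in large systems they neither add nor multiply. Over a wide range of parameters, the optimal DoF is $\sqrt{Kt}$ up to a constant factor.

\subsection{Prior Work}

\subsubsection{One-shot multi-antenna coded caching}
The value $t+L$ was shown to be optimal among one-shot linear schemes within a factor of two in~\cite{NMA17}, and exactly in~\cite{LBE22}. Subpacketization has been reduced through user grouping~\cite{LE18}, cyclic placement~\cite{SPSET22}, and multi-antenna placement delivery arrays~\cite{YWCC22,NPR22}, and it remains an active topic~\cite{ZCWC26}. The best published linear schemes for a fixed generic channel that we know of achieve $t+L$. The converses of~\cite{NMA17,LBE22} do not cover receivers that combine several transmissions.

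\subsubsection{Interference alignment}
Gains beyond $t+L$ were obtained over time-varying channels in~\cite{HND18,XTL17}. For the related compound broadcast channel, alignment with constant coefficients was achieved through structured constellations and Diophantine approximation~\cite{GJW11,MA09}. Vector-space alignment, on the other hand, is known to be limited by the available channel diversity in interference channels~\cite{LO16}. Our setting has no time or frequency diversity.

\subsubsection{Tools from other areas}
Our precoders use matrix factorizations~\cite{Eis80}, in the generalized Clifford form of Backelin, Herzog and Sanders~\cite{BHS88}. The converse uses operator scaling~\cite{King94,Gur04,GGOW18} and a quantum-proof randomness extractor~\cite{DPVR12}. The idea of alternating mutually unbiased bases with extractors is due to Indyk~\cite{Ind07}; see also~\cite{FHS13,BFW14}. We need a version of it for matrix ranks, which we prove in full.

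\subsection{Our Contribution}

Let $D$ be the optimal DoF of linear schemes with uncoded placement over a fixed generic channel.

First, we construct a scheme showing that $D\ge\sqrt{Kt}$ whenever $K\le\binom{L+1}{2}$ (Theorem~\ref{thm:ach}). A linear form in the channel vector can vanish at only $L-1$ generic users, whereas a quadratic form can vanish at about $L^2/2$ of them. We factor suitable quadratic forms into two matrices that are linear in the channel vector. The channel applies the first factor and the receiver applies the second.

Second, we prove upper bounds that hold for every linear scheme (Theorem~\ref{thm:conv}). For fixed $\gamma$ and $\delta>0$, the two results give
\begin{equation}\label{eq:law}
\sqrt{Kt}\;\le\;D\;\le\;(2+o(1))\sqrt{Kt}
\qquad\text{if }\ \sqrt{2K}\le L\le K^{1-\delta}.
\end{equation}
In this range one-shot delivery gives each user $\gamma+o(1)$ DoF, just as a single antenna does. General linear delivery gives each user $\sqrt\gamma$ DoF already with $\sqrt{2K}$ antennas, and enlarging the array up to $K^{1-\delta}$ antennas can asymptotically at most double this. For $K=\binom{L+1}{2}$ we obtain $D=\Theta(L\sqrt t)$ for all $t\ge1$, which includes the regime $L\ge t$ of~\cite{SPSET22}. We also determine the order of $D-t$ when $L$ is fixed.

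\subsection{Structure and Notation}

We write $[K]=\{1,\dots,K\}$. Vectors and matrices are in boldface, $\Bh[l]$ is the $l$-th entry of $\Bh$, and $\mathbf e_l$ is the $l$-th unit vector. A \emph{form} is a homogeneous polynomial. For matrices, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ are the Frobenius inner product and norm, $\|\cdot\|_1$ is the trace norm, $\preceq$ is the semidefinite order, and $(\cdot)_+$ is the positive part of a Hermitian matrix. ``Almost every'' refers to Lebesgue measure.

Section~\ref{sec:model} defines the model. Section~\ref{sec:scheme} gives the scheme and Section~\ref{sec:conv} the converse. Section~\ref{sec:perf} compares them, and Section~\ref{sec:concl} lists what remains open. Two proofs are deferred to the appendix.

\section{System Model}\label{sec:model}

\subsection{Network Setup}

A server with $L\ge2$ antennas holds $N\ge K$ files and serves $K$ single-antenna users. Each file is split into $F$ packets of equal size. In the placement phase, user $k$ stores a set $\CZ(k)$ of at most $\gamma NF$ packets, where $0<\gamma<1$. We put $t=K\gamma$, which need not be an integer.

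Each user $k$ then requests a file $W(k)$, and the server transmits $\mathbf x_1,\dots,\mathbf x_T\in\C^L$. In slot $i$, user $k$ receives $\Bh_k^{\mathsf T}\mathbf x_i$ plus Gaussian noise. The channel $\BH=(\Bh_1,\dots,\Bh_K)$ is known to all nodes and is the same in all slots.

\subsection{Building the Transmission Vectors}

Each packet $p$ is encoded into its own codeword $X_p$, and
\[
\mathbf x_i=\sum_p\mathbf w_i(p)\,X_p ,
\]
where the beamformers $\mathbf w_i(p)\in\C^L$ may depend on the channel and the demands. Let $\BB_p$ be the $T\times L$ matrix with rows $\mathbf w_i(p)^{\mathsf T}$. Apart from noise, user $k$ observes $\sum_p\BB_p\Bh_kX_p\in\C^T$.

The user subtracts its cached packets and separates the others linearly. Thus, for every packet $p\notin\CZ(k)$ of $W(k)$, we require a row vector $\Bu_{k,p}$ of length $T$ such that
\begin{equation}\label{eq:dec}
\Bu_{k,p}\BB_p\Bh_k=1,\qquad
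\Bu_{k,p}\BB_{p'}\Bh_k=0\quad\text{for all }p'\notin\CZ(k)\cup\{p\}.
\end{equation}
Each packet can then be decoded at rate $\log\mathrm{SNR}-O(1)$.

A \emph{linear scheme} is a placement together with beamformers that satisfy~\eqref{eq:dec} for every demand. Its DoF is $K(1-\gamma)F/T$. We denote by $D(\BH)$ the supremum of the DoF over all linear schemes, with no restriction on $F$ or $T$. A user may request a file of which it misses at least $(1-\gamma)F$ packets, so $D(\BH)\le K$. In a one-shot scheme, every $\Bu_{k,p}$ has a single nonzero entry.

\section{Factorized Delivery for a Square-Root Gain}\label{sec:scheme}

The construction works with forms of any degree $e$. The case $e=2$ gives the square-root law.

\begin{thm}\label{thm:ach}
Let $e\ge2$ be an integer with $K\le\binom{L+e-1}{e}$. For almost every $\BH$,
\[
D(\BH)\ge K\gamma^{1-1/e}.
\]
In particular, $D(\BH)\ge\sqrt{Kt}$ if $K\le\binom{L+1}{2}$.
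\end{thm}

The rest of this section proves the theorem. The only property of the channel that we use is the existence of forms $f_1,\dots,f_K$ of degree $e$ on $\C^L$ with
\begin{equation}\label{eq:interp}
f_k(\Bh_k)=1,\qquad f_k(\Bh_{k'})=0\quad(k'\ne k).
\end{equation}
This holds for almost every $\BH$. Indeed, the space of forms has dimension $\binom{L+e-1}{e}\ge K$. So for each $k$ some nonzero form vanishes at $\Bh_1,\dots,\Bh_{k-1}$, and it is nonzero at almost every $\Bh_k$. The $K$ evaluation functionals are then linearly independent.

\subsection{Cache Placement}

Let $R=\binom{L+e-2}{e-1}$, and introduce an indeterminate $z_k$ for each user. A \emph{label} is a formal product
\[
\ell=z_1^{\alpha_1}\cdots z_K^{\alpha_K}\,\psi_{\Bc},
\qquad \alpha_k\in\{0,1,2,\dots\},\quad \Bc\in\{0,\dots,e-1\}^R .
\]
Its \emph{degree} is $e\sum_k\alpha_k+\sum_r\Bc[r]$, and its \emph{group} is $\{k:\alpha_k>0\}$. Let $\CB_n$ be the finite set of labels of degree $n$.

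Choose a rational $\theta>0$ such that $g:=\theta^e<\gamma$. Summing geometric series gives, for each $\CS\subseteq[K]$,
\begin{equation}\label{eq:gen}
\sum_{\ell\text{ with group }\CS}\theta^{\deg\ell}=\Lambda\,g^{|\CS|}(1-g)^{K-|\CS|},
\qquad
\Lambda=\frac{(1+\theta+\dots+\theta^{e-1})^R}{(1-g)^K}\ge1 .
\end{equation}
Hence $\theta^{\deg\ell}/\Lambda$ is a probability distribution on labels. For a cut-off $n_0$, let $\pi$ be the probability that $\deg\ell\le n_0-e$. We take $n_0$ so large that
\begin{equation}\label{eq:cut}
\frac{g}{1-g}\le\pi\,\frac{\gamma}{1-\gamma}.
\end{equation}
Finally, let $G$ be a positive integer such that $G\theta^n$ is an integer for all $n\in[n_0]$.

Delivery will consist of $G\theta^n$ \emph{blocks} of degree $n$, for each $n\in[n_0]$. A block of degree $n$ has one \emph{position} for each label in $\CB_n$. For $s\in[K]$, let $\kappa_s$ be the total number of positions whose group is a given set of $s$ users. By~\eqref{eq:gen},
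\[
\kappa_s\le G\Lambda g^s(1-g)^{K-s}.
\]

For each $\CT\subsetneq[K]$, every file $W$ contains packets $W_{\CT}^q$, $q\in[\kappa_{|\CT|+1}]$, which are stored by exactly the users in $\CT$. Multiplication by $z_k$ is a bijection from $\CB_{n-e}$ to the labels in $\CB_n$ whose group contains $k$. So the number of packets of a file that user $k$ misses is
\begin{equation}\label{eq:F0}
F_0=\sum_{\CS\ni k}\kappa_{|\CS|}=\sum_{n=e}^{n_0}G\theta^n|\CB_{n-e}|=G\Lambda g\pi .
\end{equation}
The number that it stores is at most
\[
\sum_{\CT\ni k}G\Lambda g^{|\CT|+1}(1-g)^{K-|\CT|-1}
=\frac{G\Lambda g^2}{1-g}\le\frac{\gamma}{1-\gamma}F_0 ,
\]
by~\eqref{eq:cut}. We have therefore used at most $F_0/(1-\gamma)$ packets per file. We add packets stored by all users until there are $F=\lfloor F_0/(1-\gamma)\rfloor$. Each user then stores a fraction $1-F_0/F\le\gamma$ of each file.

\subsection{Content Delivery}

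For each nonempty $\CS\subseteq[K]$ and $q\in[\kappa_{|\CS|}]$, form the multicast symbol
\begin{equation}\label{eq:multi}
X_{\CS}^q=\sum_{k\in\CS}X_{W^q_{\CS\setminus\{k\}}(k)},
\end{equation}
as in~\cite{MN14}. Assign these symbols bijectively to the positions with group $\CS$, and assign zero to the positions with empty group. It suffices that each user learn the symbol at every position whose group contains it, since it has cached all other terms of~\eqref{eq:multi}.

We now build the beamformers. For $\Bh\in\C^L$, put
\[
\Phi(\Bh)=\sum_{k=1}^Kf_k(\Bh)\,z_k ,
\qquad\text{so that }\ \Phi(\Bh_k)=z_k .
\]
There are $R$ monomials of degree $e-1$ in the entries of $\Bh$, and each monomial of degree $e$ is divisible by one of them. We can therefore write
\begin{equation}\label{eq:sop}
\Phi(\Bh)=\sum_{r=1}^R\lambda_{r,0}(\Bh)\,\lambda_{r,1}(\Bh)\cdots\lambda_{r,e-1}(\Bh),
\end{equation}
where $\lambda_{r,0},\dots,\lambda_{r,e-2}$ are entries of $\Bh$, and $\lambda_{r,e-1}$ is bilinear in $\Bh$ and $(z_1,\dots,z_K)$.

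Let $\mathcal U$ be the complex vector space whose basis is the set of labels, and let $\zeta$ be a primitive $e$-th root of unity. Define operators on $\mathcal U$ that commute with multiplication by each $z_k$, through
\begin{equation}\label{eq:Gamma}
\Gamma_r(\Bh)\,\psi_{\Bc}=\zeta^{\Bc[1]+\dots+\Bc[r-1]}\,\lambda_{r,\Bc[r]}(\Bh)\,\psi_{\Bc+\mathbf e_r},
\qquad
\Gamma(\Bh)=\sum_{r=1}^R\Gamma_r(\Bh).
\end{equation}
Here $\Bc+\mathbf e_r$ is reduced modulo $e$. This is the factorization technique of~\cite{BHS88}, applied to the single form $\Phi$ whose coefficients carry the user variables.

\begin{lem}\label{lem:factor}
The operator $\Gamma(\Bh)$ is linear in $\Bh$, raises the degree by one, and satisfies $\Gamma(\Bh)^e=\Phi(\Bh)$.
\end{lem}

\begin{proof}
Linearity is clear from~\eqref{eq:Gamma}. If $\Bc[r]<e-1$, then $\Gamma_r$ increases $\Bc[r]$ by one. If $\Bc[r]=e-1$, it decreases $\Bc[r]$ by $e-1$ and multiplies by a linear combination of the $z_k$, which have degree $e$. In both cases the degree increases by one.

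Applying $\Gamma_r$ a total of $e$ times takes $\Bc[r]$ once through all residues, and the phases multiply to one. So $\Gamma_r^e$ is multiplication by the $r$-th term of~\eqref{eq:sop}. For $r<r'$, the phases in~\eqref{eq:Gamma} give $\Gamma_{r'}\Gamma_r=\zeta\,\Gamma_r\Gamma_{r'}$. If two operators satisfy $YX=\zeta XY$, then $(X+Y)^e=X^e+Y^e$, because the other Gaussian binomial coefficients vanish at $\zeta$. Applying this with $X=\Gamma_1+\dots+\Gamma_{r-1}$ and $Y=\Gamma_r$ for $r=2,\dots,R$ yields $\Gamma^e=\sum_r\Gamma_r^e=\Phi$.
\end{proof}

Consider a block of degree $n$. Let $X(\ell)$ be the symbol at position $\ell\in\CB_n$, and extend $X(\cdot)$ linearly to the span of $\CB_n$. The block uses one slot for each label $\ell'\in\CB_{n-1}$, in which antenna $l$ transmits
\[
\mathbf x_{\ell'}[l]=X\big(\Gamma(\mathbf e_l)\,\ell'\big).
\]

\subsection{Decoding at the Receiver}

By linearity in $\Bh$, user $k$ receives $X(\Gamma(\Bh_k)\ell')$ in slot $\ell'$. By combining the slots of the block, it can compute $X(\Gamma(\Bh_k)v)$ for any $v$ in the span of $\CB_{n-1}$.

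Suppose that the group of $\ell\in\CB_n$ contains $k$. Then $\ell=z_k\ell''$ for some $\ell''\in\CB_{n-e}$. The user chooses $v=\Gamma(\Bh_k)^{e-1}\ell''$ and obtains, by Lemma~\ref{lem:factor},
\[
X\big(\Gamma(\Bh_k)^e\ell''\big)=X\big(\Phi(\Bh_k)\ell''\big)=X(\ell).
\]
Hence~\eqref{eq:dec} holds for every demand.

\begin{exmp}
Let $L=e=2$ and $K=3$, and write $\Bh=(x,y)$ and $\Phi=x\lambda+y\lambda'$. Then
\begin{align*}
\Gamma\psi_{00}&=x\psi_{10}+y\psi_{01}, &
\Gamma\psi_{10}&=\lambda\psi_{00}-y\psi_{11},\\
\Gamma\psi_{11}&=\lambda\psi_{01}-\lambda'\psi_{10}, &
\Gamma\psi_{01}&=\lambda'\psi_{00}+x\psi_{11}.
\end{align*}
A block of degree four has the nine positions $z_iz_{i'}\psi_{00}$ and $z_i\psi_{11}$, and the six slots $z_i\psi_{10}$ and $z_i\psi_{01}$. User $k$, with $\Bh_k=(x,y)$, adds $x$ times slot $z_i\psi_{10}$ to $y$ times slot $z_i\psi_{01}$. The symbol $X(z_i\psi_{11})$ cancels, and $X(\Phi(\Bh_k)z_i\psi_{00})=X(z_kz_i\psi_{00})$ remains. This network only illustrates the mechanism. It is too small to show a gain over $t+L$.
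\end{exmp}

\subsection{Achieved DoF}

The total number of slots is
\[
T=\sum_{n=1}^{n_0}G\theta^n|\CB_{n-1}|\le G\Lambda\theta .
\]
Together with~\eqref{eq:F0}, this gives
\begin{equation}\label{eq:finite}
\frac{K(1-\gamma)F}{T}\ge\frac{K(F_0-1)}{G\Lambda\theta}\ge K\Big(\pi\,\theta^{e-1}-\frac1{G\theta}\Big).
\end{equation}
Let $n_0$ and $G$ tend to infinity, and then let $\theta$ increase to $\gamma^{1/e}$. This proves Theorem~\ref{thm:ach}.

\begin{rem}
The placement does not depend on $\BH$. In the limit, a fraction $\gamma^{|\CT|}(1-\gamma)^{K-|\CT|}$ of each file is stored by exactly the users in $\CT$, as in the decentralized placement of~\cite{MN15}. For $e=2$ we have $\zeta=-1$, and the scheme works over any field in which~\eqref{eq:interp} is solvable. It therefore also applies to the linear multi-server networks of~\cite{SMK16}.
\end{rem}

\section{Limits of Linear Delivery}\label{sec:conv}

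The following bounds hold for all linear schemes, even if the placement depends on the channel.

\begin{thm}\label{thm:conv}
Each of the following bounds holds for almost every $\BH$, for all $N\ge K$ and all $\gamma$.
\begin{enumerate}
\item[(a)] Let $\rho$ be the least odd prime with $\rho\ge L$, and let $\bar K=\rho^2\lceil K/\rho^2\rceil$. Then
\[
D(\BH)\le2\sqrt{\bar K(t+1)} .
\]
\item[(b)] For all $\delta,\epsilon\in(0,1)$ there is $K_0(\delta,\epsilon)$ such that, if $K\ge K_0$ and $L\le K^{1-\delta}$, then
\[
D(\BH)\le2\sqrt{Kt}+\epsilon K .
\]
\item[(c)] $D(\BH)\le t+1+K/\lfloor K^{1/(L-1)}\rfloor$.
\end{enumerate}
\end{thm}

We first show that a scheme with a large DoF yields a matrix, linear in $\Bh$, that loses much rank at the users' channels. We then show that it suffices to limit this loss for one channel of our choice, and we construct such channels. Part (c) is proved in Appendix~\ref{app:fixed}.

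\subsection{From Delivery Schemes to Rank Loss}\label{sec:count}

A \emph{pencil} in $r$ variables is a matrix function $\BA(\Bh)=\sum_{l=1}^r\Bh[l]\BA_l$. Let $j$ be a positive integer. An $m\times jm$ pencil is \emph{semistable} if
\[
\dim V\le j\dim U
\]
for all subspaces $V\subseteq\C^{jm}$ and $U\subseteq\C^m$ such that $\BA_lV\subseteq U$ for every $l$.

\begin{prop}\label{prop:count}
Let $\Delta\ge0$. Suppose that for every $m$, every semistable $m\times jm$ pencil in $L$ variables satisfies
\begin{equation}\label{eq:loss}
\sum_{k=1}^K\big(m-\rank\BA(\Bh_k)\big)\le\Delta m .
\end{equation}
Then $D(\BH)\le j(t+1)+\Delta$.
\end{prop}

Fix a linear scheme and a demand in which the $K$ requested files are distinct. Let $\Omega$ be the set of packets that some user requests and has not cached. Each $p\in\Omega$ is needed by exactly one user. Let $\CS_p$ consist of this user and the users who cache $p$, and put $s_p=|\CS_p|$.

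For $\CP\subseteq\Omega'\subseteq\Omega$, let $\CD_k$ be the span of the vectors $\Bu_{k,p}$ over the packets $p\in\Omega'$ needed by user $k$. Define
\[
\CN_k=\{\Bu\in\CD_k:\ \Bu\BB_p\Bh_k=0\text{ for all }p\in\CP\}.
\]
By~\eqref{eq:dec}, the coefficient of $\Bu_{k,p}$ in a vector $\Bu\in\CD_k$ is $\Bu\BB_p\Bh_k$. Hence $\sum_k\dim\CD_k=|\Omega'|$, and
\begin{equation}\label{eq:faith}
\Bu\in\CD_k\ \text{ and }\ \Bu\BB_p\Bh_k=0\text{ for all }p\in\Omega'
\quad\Longrightarrow\quad\Bu=\mathbf 0 .
\end{equation}
If $k\notin\CS_p$, the equation $\Bu\BB_p\Bh_k=0$ holds on all of $\CD_k$, again by~\eqref{eq:dec}. So the codimension of $\CN_k$ in $\CD_k$ is at most $|\{p\in\CP:k\in\CS_p\}|$. Summing over $k$ gives
\begin{equation}\label{eq:basic}
|\Omega'|\le\sum_{p\in\CP}s_p+\sum_{k=1}^K\dim\CN_k .
\end{equation}

\begin{lem}\label{lem:greedy}
Suppose that for every demand with distinct files, $\Omega$ carries a matroid of rank at most $jT$ such that
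\begin{equation}\label{eq:null}
\sum_{k=1}^K\dim\CN_k\le\frac{\Delta}{j}\,|\CP|
\end{equation}
whenever $\Omega'\subseteq\Omega$ and $\CP$ is a basis of $\Omega'$. Then the DoF of the scheme is at most $j(t+1)+\Delta$.
\end{lem}

\begin{proof}
Let $\Omega_s=\{p\in\Omega:s_p\le s\}$. Build a basis $\CP$ of $\Omega$ greedily in order of increasing $s_p$, so that $\CP\cap\Omega_s$ is a basis of $\Omega_s$ for every $s$. Put $\beta_s=1/(s+\Delta/j)$ for $s\in[K]$, and $\beta_{K+1}=0$. By~\eqref{eq:basic} and~\eqref{eq:null}, $|\Omega_s|\le\sum_{p\in\CP\cap\Omega_s}1/\beta_{s_p}$. Therefore
\[
\sum_{p\in\Omega}\beta_{s_p}
=\sum_{s=1}^K(\beta_s-\beta_{s+1})|\Omega_s|
\le\sum_{p\in\CP}\frac1{\beta_{s_p}}\sum_{s=s_p}^K(\beta_s-\beta_{s+1})
=|\CP|\le jT .
\]

We now average over the demands with distinct files, as in~\cite{WTP16,YMA18}. A packet $p$ cached by $c_p$ users lies in $\Omega$ with probability $(K-c_p)/N$, and in that case $s_p=c_p+1$. Thus
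\[
T\ge\frac1N\sum_p\frac{K-c_p}{j(c_p+1)+\Delta}\ge F\,\frac{K-t}{j(t+1)+\Delta},
\]
where the sum runs over all $NF$ packets. The last step is Jensen's inequality: the summand is convex and decreasing in $c_p$, and the mean of $c_p$ is at most $t$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:count}]
We construct the matroid required by Lemma~\ref{lem:greedy}. For a subspace $U\subseteq\C^T$, let $U^L$ be the space of $T\times L$ matrices with all columns in $U$. For $\CP\subseteq\Omega$, put
\[
Y(\CP,U)=\operatorname{span}\{\BB_p:p\in\CP\}+U^L,
\qquad
\rk_U(\CP)=\dim Y(\CP,U)-L\dim U,
\]
and define
\[
\nu(\CP)=\min_{U\subseteq\C^T}\big\{j\dim U+\rk_U(\CP)\big\}.
\]

\emph{Step 1: $\nu$ is a matroid rank function.} We have $\nu(\emptyset)=0$, and adding a packet increases $\nu$ by zero or one. Moreover,
\begin{align*}
Y(\CP\cup\CP',U+U')&=Y(\CP,U)+Y(\CP',U'),\\
Y(\CP\cap\CP',U\cap U')&\subseteq Y(\CP,U)\cap Y(\CP',U').
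\end{align*}
Take $U$ and $U'$ to be minimizers for $\CP$ and $\CP'$. The dimension formula for sums and intersections then gives $\nu(\CP\cup\CP')+\nu(\CP\cap\CP')\le\nu(\CP)+\nu(\CP')$. The choice $U=\C^T$ shows that $\nu(\Omega)\le jT$.

\emph{Step 2: a basis yields a semistable pencil.} Let $\CP$ be a basis of $\Omega'$, let $U$ be a minimizer for $\Omega'$, and put $m=\dim U$. Then
\[
|\CP|=\nu(\CP)\le jm+\rk_U(\CP)\le jm+\rk_U(\Omega')=\nu(\Omega')=|\CP| .
\]
So equality holds throughout, and
\begin{equation}\label{eq:span}
\rk_U(\CP)=|\CP|-jm,\qquad Y(\CP,U)=Y(\Omega',U).
\end{equation}
Consequently, the space $V=\{\Bv\in\C^{\CP}:\sum_p\Bv[p]\BB_p\in U^L\}$ has dimension $jm$. Define a pencil from $V$ to $U$ by
\[
\BA(\Bh)\Bv=\sum_{p\in\CP}\Bv[p]\,\BB_p\Bh .
\]
Suppose that all its coefficients map $V'\subseteq V$ into $U'\subseteq U$. Then $\rk_{U'}(\CP)\le|\CP|-\dim V'$, so
\[
|\CP|=\nu(\CP)\le j\dim U'+|\CP|-\dim V' .
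\]
Hence $\dim V'\le j\dim U'$, and the pencil is semistable.

\emph{Step 3: $\CN_k$ forces a loss of rank.} Let $\Bu\in\CN_k$ vanish on $U$. Then $\Bu\BB\Bh_k=0$ for every $\BB\in Y(\CP,U)$. By~\eqref{eq:span} this includes $\BB_p$ for all $p\in\Omega'$, so $\Bu=\mathbf 0$ by~\eqref{eq:faith}. Thus restriction to $U$ is injective on $\CN_k$. Every $\Bu\in\CN_k$ also annihilates $\BA(\Bh_k)V$. It follows that
\[
\dim\CN_k\le m-\rank\BA(\Bh_k).
\]
Summing over $k$, and using~\eqref{eq:loss} and $jm\le|\CP|$, we obtain~\eqref{eq:null}.
\end{proof}

\subsection{From One Channel to Almost Every Channel}

Fix $j$, and let
\[
a=\frac j{j+1},\qquad b=\frac1{j+1}.
\]
For an $m\times jm$ pencil, put
\[
\BP=\sum_l\BA_l\BA_l^H,\qquad \BQ=\sum_l\BA_l^H\BA_l,\qquad \mu=\tr\BP=\tr\BQ .
\]
We call $\mu$ the \emph{mass} of the pencil. The pencil is \emph{bounded} if $\BP\preceq a\BI$ and $\BQ\preceq b\BI$, and \emph{balanced} if $\BP=a\BI$ and $\BQ=b\BI$. A bounded pencil has $\mu\le am$, with equality if it is balanced. We use the following form of the operator scaling theorem.

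\begin{fact}[\cite{King94}; see also~\cite{Gur04,GGOW18}]\label{fact:scale}
If $\BA$ is a semistable $m\times jm$ pencil, there are invertible matrices $\BG_i$ and $\BG_i'$, $i=1,2,\dots$, such that the pencils $\BG_i\BA(\Bh)\BG_i'$ converge to a balanced pencil.
\end{fact}

\begin{lem}\label{lem:generic}
If one channel $\BH^*$ satisfies~\eqref{eq:loss} for all $m$ and all balanced $m\times jm$ pencils, then almost every channel satisfies~\eqref{eq:loss} for all $m$ and all semistable $m\times jm$ pencils.
\end{lem}

\begin{proof}
Fix $m$, and let $\mathcal E_m$ be the set of channels at which some semistable pencil violates~\eqref{eq:loss}. Rank cannot increase in a limit. So by Fact~\ref{fact:scale}, at each channel in $\mathcal E_m$ some balanced pencil violates~\eqref{eq:loss}. The balanced pencils form a compact set. If a sequence in $\mathcal E_m$ converged to $\BH^*$, a limit point of the corresponding pencils would therefore violate~\eqref{eq:loss} at $\BH^*$. Hence $\mathcal E_m$ is not dense.

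The set $\mathcal E_m$ is defined by polynomial equations, their negations, and quantifiers over $\C$. By Chevalley's theorem it is constructible. So it either contains a nonempty Zariski-open set, which is dense, or lies in a proper algebraic subset. Thus $\mathcal E_m$ has measure zero, and so does $\bigcup_m\mathcal E_m$.
\end{proof}

\subsection{Channels That Preserve Rank}

Call a finite list of vectors in $\C^r$, with repetitions allowed, \emph{$\epsilon$-good} if for every $m$ and every bounded $m\times jm$ pencil in $r$ variables,
\[
\E\,\rank\BA(\Bh)\ge\mu-\epsilon m ,
\]
where $\Bh$ is uniform on the list. The same list must work for all $m$, because the subpacketization is unrestricted.

For an odd prime $\rho\ge r$ and a primitive $\rho$-th root of unity $\omega$, define the \emph{chirps}~\cite{WF89}
\begin{equation}\label{eq:chirp}
\Bh_{x,y}[l]=\omega^{xl+yl^2},\qquad x,y\in[\rho],\quad l\in[r].
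\end{equation}

\begin{lem}\label{lem:chirp}
The list of the $\rho^2$ chirps is $0$-good.
\end{lem}

\begin{proof}
Put $\BY=\BA(\Bh)\BA(\Bh)^H$. By orthogonality of characters, $\E\tr\BY=\mu$. Similarly, $\E\tr\BY^2$ is the sum of $\tr(\BA_{l_1}\BA_{l_2}^H\BA_{l_3}\BA_{l_4}^H)$ over the solutions of
\[
l_1+l_3\equiv l_2+l_4,\qquad l_1^2+l_3^2\equiv l_2^2+l_4^2\pmod\rho .
\]
As $\rho$ is odd, these equations force $\{l_1,l_3\}=\{l_2,l_4\}$ as multisets. Hence
\[
\E\tr\BY^2=\tr\BP^2+\tr\BQ^2-\sum_l\tr\big((\BA_l\BA_l^H)^2\big)\le(a+b)\mu=\mu .
\]
By the Cauchy--Schwarz inequality, $\mu^2=(\E\tr\BY)^2\le(\E\rank\BY)(\E\tr\BY^2)\le\mu\,\E\rank\BY$.
\end{proof}

The chirp list has quadratic size. At the price of a small error, the size can be made almost linear.

\begin{lem}\label{lem:short}
For every $j$, $\epsilon>0$ and $\sigma>1$, there is a constant $C$ such that for every $r$, the space $\C^r$ has an $\epsilon$-good list of at most $Cr^\sigma$ vectors.
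\end{lem}

The proof is in Appendix~\ref{app:short}.

\begin{proof}[Proof of Theorem~\ref{thm:conv}(a) and (b)]
Take an $\epsilon$-good list of $K_1$ vectors in $\C^L$. For a balanced pencil, the sum of $m-\rank\BA(\Bh)$ over the list is at most $K_1(b+\epsilon)m$. Let $\BH^*$ consist of the first $K$ vectors in $\lceil K/K_1\rceil$ copies of the list. Lemma~\ref{lem:generic} and Proposition~\ref{prop:count} give, for almost every $\BH$,
\begin{equation}\label{eq:master}
D(\BH)\le j(t+1)+K_1\Big\lceil\frac K{K_1}\Big\rceil\Big(\frac1{j+1}+\epsilon\Big).
\end{equation}
The exceptional sets do not depend on $N$ or $\gamma$, and we discard their union over $j$.

For (a), use Lemma~\ref{lem:chirp} and $j=\lfloor\sqrt{\bar K/(t+1)}\rfloor$. If $j\ge1$, each of the two terms in~\eqref{eq:master} is at most $\sqrt{\bar K(t+1)}$. If $j=0$, then $t+1>\bar K$ and the claim follows from $D(\BH)\le K$.

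For (b), take $j=\min\{\lfloor\gamma^{-1/2}\rfloor,\lceil1/\epsilon\rceil\}$. Then $jt\le\sqrt{Kt}$ and $K/(j+1)\le\sqrt{Kt}+\epsilon K$. Only finitely many values of $j$ occur, so Lemma~\ref{lem:short} with $\sigma=1+\delta$ gives $K_1\le CK^{1-\delta^2}$ with $C=C(\delta,\epsilon)$. For large $K$, both $j$ and $K_1$ are at most $\epsilon K$. Then~\eqref{eq:master} yields
\[
D(\BH)\le jt+\epsilon K+(1+\epsilon)K\Big(\frac1{j+1}+\epsilon\Big)\le2\sqrt{Kt}+5\epsilon K .
\]
Replacing $\epsilon$ by $\epsilon/5$ completes the proof.
\end{proof}

\section{Complexity and Performance Analysis}\label{sec:perf}

\subsection{Complexity Analysis}

The beamformers are explicit once the linear system~\eqref{eq:interp} has been solved, and the channel has to stay constant only within each block. The main cost is subpacketization, which is exponential in $K$ when $\gamma$ is fixed.

When $t$ is fixed, polynomial subpacketization suffices. Let $e=2$, $K=\binom{L+1}2$ and $0<\epsilon<1$, and choose
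\[
\theta=1\Big/\Big\lceil\sqrt{K/((1-\epsilon)t)}\Big\rceil .
\]
The mean degree of a random label is $2Kg/(1-g)+L\theta/(1+\theta)$. This mean and $\Lambda$ both stay bounded as $L$ grows. By Markov's inequality, a cut-off $n_0\ge3$ that depends only on $t$ and $\epsilon$ gives $\pi\ge1-\epsilon$, and hence~\eqref{eq:cut}. With $G=\theta^{-n_0}$ we get $F=O(K^{n_0/2})$, and~\eqref{eq:finite} gives a DoF of at least $((1-\epsilon)^{3/2}-o(1))\sqrt{Kt}$. This subpacketization is still much larger than that of~\cite{SPSET22}.

\subsection{DoF Comparison}

\begin{cor}\label{cor:law}
The following hold for almost every $\BH$.
\begin{enumerate}
\item[(i)] If $\gamma$ and $\delta>0$ are fixed, $K\to\infty$, and $\sqrt{2K}\le L\le K^{1-\delta}$, then
\[
\sqrt{Kt}\le D(\BH)\le(2+o(1))\sqrt{Kt}.
\]
\item[(ii)] If $K=\binom{L+1}2$, then for all $t$,
\[
L\sqrt{t/2}\le D(\BH)\le2\rho\sqrt{t+1},
\]
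where $\rho\le2L$, and $\rho/L\to1$ as $L\to\infty$.
\item[(iii)] If $\gamma$ and $L$ are fixed and $K\to\infty$, then $D(\BH)=t+\Theta\big(K^{(L-2)/(L-1)}\big)$.
\end{enumerate}
\end{cor}

\begin{proof}
The upper bounds are parts (b), (a) and (c) of Theorem~\ref{thm:conv}, respectively. In (ii) we have $\bar K=\rho^2$, and the estimates on $\rho$ follow from Bertrand's postulate and the prime number theorem.

The lower bounds in (i) and (ii) are Theorem~\ref{thm:ach} with $e=2$. For (iii), take $e=\lceil((L-1)!\,K)^{1/(L-1)}\rceil$. Then $\binom{L+e-1}e\ge K$, and $K\gamma^{1-1/e}\ge t+(t/e)\ln(1/\gamma)$.
\end{proof}

Table~\ref{tab:dof} evaluates the bounds for some networks with $K=\binom{L+1}2$. In such networks, the choice $t=L$ separates three classes of schemes by polynomial factors. The optimal DoF is $\Theta(L)$ for one-shot linear delivery, $\Theta(L^{3/2})$ for linear delivery over a fixed channel, and $\Theta(L^2)$ over a time-varying channel~\cite{HND18}.

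\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c||c|c|c|}
\hline
$K$ & $L$ & $t$ & One-shot optimum & Theorem~\ref{thm:ach} (lower bound) & Theorem~\ref{thm:conv}(a) (upper bound)\\
\hline\hline
91 & 13 & 8 & 21 & 26.9 & 78\\ \hline
496 & 31 & 8 & 39 & 62.9 & 186\\ \hline
496 & 31 & 31 & 62 & 124 & 351\\ \hline
8128 & 127 & 15 & 142 & 349.1 & 1016\\ \hline
8128 & 127 & 127 & 254 & 1016 & 2874\\ \hline
\end{tabular}
\caption{Bounds on the linear DoF over a fixed channel}
\label{tab:dof}
\end{table}

\section{Conclusion and Future Work}\label{sec:concl}

On a fixed MISO channel with $K\le\binom{L+1}2$, linear precoding achieves $\sqrt{Kt}$ DoF. This is optimal within a factor of $2+o(1)$ in the range~\eqref{eq:law}, and within a constant factor for all $t\ge1$ when $K=\binom{L+1}2$.

Several questions remain open. We have not closed the factor of two in~\eqref{eq:law}. We have not determined the order of $D$ for small $t$ when $L\ll K\ll L^2$, nor whether the exponent $1-1/e$ in Theorem~\ref{thm:ach} is optimal when $K$ is of order $L^e$ with $e\ge3$. Our converse does not cover coded placement or nonlinear signaling. Finally, the results concern high SNR only. The noise amplification of factorized delivery, and the gain it can retain at low subpacketization, are left for future study.

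\appendix

\subsection{Good Lists of Almost Linear Size}\label{app:short}

We prove Lemma~\ref{lem:short}. Following the pattern of~\cite{Ind07}, we spread a pencil over a few unbiased bases and then use an extractor to split it into pencils in fewer variables. The only external ingredient is the following.

\begin{fact}[\cite{DPVR12}]\label{fact:ext}
Fix $\epsilon>0$. For all large $n$ there is a map $\Ext:\{0,1\}^n\times\{0,1\}^d\to\{0,1\}^w$, with $w=\lfloor n/3\rfloor$ and $d=O(\log^3n)$, that has the following property. Let $\BY_x$, $x\in\{0,1\}^n$, be positive semidefinite matrices of any size $m'$ with $\sum_x\BY_x=\BI$ and $\BY_x\preceq2^{-2n/5}\BI$. Then
\[
\E_{s,\xi}\Big\|\,2^w\!\!\sum_{x:\,\Ext(x,s)=\xi}\!\!\BY_x-\BI\,\Big\|_1\le\epsilon m' ,
\]
where $s\in\{0,1\}^d$ and $\xi\in\{0,1\}^w$ are uniform and independent.
\end{fact}

This is the quantum-proof strong extractor in the first row of~\cite[Table~1]{DPVR12}, with error at most $\epsilon/2$ and output truncated to $w$ bits. It is applied to the state $\sum_x|x\rangle\langle x|\otimes\BY_x/m'$, whose conditional min-entropy is at least $2n/5$.

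Fix $j$. Call $\sigma$ \emph{attainable} if for every $\epsilon>0$ there are $\epsilon$-good lists in $\C^r$ of size $O(r^\sigma)$. By Lemma~\ref{lem:chirp} and Bertrand's postulate, $\sigma=2$ is attainable. We show that if $\sigma$ is attainable, then so is every $\sigma'>(1+2\sigma)/3$. Iterating this proves Lemma~\ref{lem:short}.

Fix $\epsilon\in(0,1)$. Bounded values of $r$ are covered by Lemma~\ref{lem:chirp}, so let $r$ be large. Choose an odd prime $\rho\in[r,2r]$. By adding zero coefficients, we may treat any pencil in $r$ variables as a pencil in $\rho$ variables. Let $\BA$ be a bounded $m\times jm$ pencil of mass $\mu$.

\subsubsection{Spreading}
Put $J=\lceil1/\epsilon\rceil\le\rho$. For each $y\in[J]$, the normalized chirps $\rho^{-1/2}\Bh_{x,y}$, $x\in[\rho]$, form an orthonormal basis of $\C^\rho$. By the evaluation of quadratic Gauss sums, vectors from two different bases have inner products of modulus $\rho^{-1/2}$. Let $\BC_{x,y}=\rho^{-1/2}\BA(\Bh_{x,y})$. For every $y$,
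\begin{equation}\label{eq:marg}
\sum_x\BC_{x,y}\BC_{x,y}^H=\BP,\qquad\sum_x\BC_{x,y}^H\BC_{x,y}=\BQ .
\end{equation}
Using the singular value decomposition, write $\BC_{x,y}=\BC^{\lo}_{x,y}+\BC^{\hi}_{x,y}$, where $\BC^{\hi}_{x,y}$ contains the singular values whose squares exceed $\tau=J/\sqrt\rho$. Put $\eta_y=\sum_x\|\BC^{\hi}_{x,y}\|^2$ and $\eta=\sum_{y\in[J]}\eta_y$. We claim that
\begin{equation}\label{eq:eta}
\eta\le2\mu,\qquad\text{and hence}\qquad\E_y\,\eta_y\le2\epsilon m .
\end{equation}

The argument is related to the overlap estimate for monogamy games in~\cite{TFKW13}. Let $\Pi_{x,y}$ and $\Sigma_{x,y}$ be the orthogonal projections onto the left and right singular spaces of $\BC^{\hi}_{x,y}$. By~\eqref{eq:marg},
\begin{equation}\label{eq:proj}
\sum_x\Pi_{x,y}\preceq\tau^{-1}\BI,\qquad\sum_x\Sigma_{x,y}\preceq\tau^{-1}\BI .
\end{equation}
Regard $\BA$ as the tuple $(\BA_l)_{l\in[\rho]}$, so that $\|\BA\|^2=\mu$, and define tuples $\BE_y$ by
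\[
(\BE_y)_l=\rho^{-1/2}\sum_x\overline{\Bh_{x,y}[l]}\;\BC^{\hi}_{x,y}.
\]
The same formula with $\BC_{x,y}$ in place of $\BC^{\hi}_{x,y}$ gives $\BA_l$. By orthonormality, $\langle\BA,\BE_y\rangle=\|\BE_y\|^2=\eta_y$. For $y\ne y'$,
\begin{align*}
|\langle\BE_y,\BE_{y'}\rangle|
&\le\rho^{-1/2}\sum_{x,x'}\big|\langle\BC^{\hi}_{x,y},\,\BC^{\hi}_{x',y'}\rangle\big|\\
&=\rho^{-1/2}\sum_{x,x'}\big|\langle\BC^{\hi}_{x,y}\Sigma_{x',y'},\,\Pi_{x,y}\BC^{\hi}_{x',y'}\rangle\big|
\le\rho^{-1/2}\sqrt{\frac{\eta_y}\tau\cdot\frac{\eta_{y'}}\tau}
=\frac{\sqrt{\eta_y\eta_{y'}}}J ,
\end{align*}
where the last inequality uses Cauchy--Schwarz and~\eqref{eq:proj}. It follows that
\[
\Big\|\sum_y\BE_y\Big\|^2\le\eta+\frac1J\Big(\sum_y\sqrt{\eta_y}\Big)^2\le2\eta .
\]
Thus $\eta=\langle\BA,\sum_y\BE_y\rangle\le\sqrt{2\mu\eta}$, which proves~\eqref{eq:eta}.

\subsubsection{Splitting}
Let $n=\lceil\log_2\rho\rceil$, identify $[\rho]$ with a subset of $\{0,1\}^n$, and take $\Ext$ from Fact~\ref{fact:ext}. Put
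\[
\CX_{s,\xi}=\{x\in[\rho]:\Ext(x,s)=\xi\}.
\]
For each triple $\iota=(y,s,\xi)$, let $\BA^\iota$ be the pencil with coefficients $2^{w/2}\BC_{x,y}$, $x\in\CX_{s,\xi}$. Denote its matrices $\BP$ and $\BQ$ by $\BP^\iota$ and $\BQ^\iota$. By~\eqref{eq:marg}, the mean mass of $\BA^\iota$ over a uniform $\iota$ is $\mu$.

For fixed $y$ and $x\in[\rho]$, define
\[
\BY_x=\frac1a\,\BC^{\lo}_{x,y}(\BC^{\lo}_{x,y})^H
+\frac1\rho\Big(\BI-\frac1a\sum_{x'}\BC^{\lo}_{x',y}(\BC^{\lo}_{x',y})^H\Big),
\]
and let $\BY_x=\mathbf 0$ for the other strings. These matrices are positive semidefinite and sum to $\BI$. For large $r$ they also satisfy $\BY_x\preceq(\tau/a+1/\rho)\BI\preceq2^{-2n/5}\BI$. Moreover,
\[
\BP^\iota-a\BI\preceq a\Big(2^w\sum_{x\in\CX_{s,\xi}}\BY_x-\BI\Big)+2^w\sum_{x\in\CX_{s,\xi}}\BC^{\hi}_{x,y}(\BC^{\hi}_{x,y})^H .
\]
The function $\tr(\cdot)_+$ is monotone and subadditive. So Fact~\ref{fact:ext} and~\eqref{eq:eta} give
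\begin{equation}\label{eq:exP}
\E_\iota\tr(\BP^\iota-a\BI)_+\le a\epsilon m+2\epsilon m\le3\epsilon m .
\end{equation}
The same argument applies to the adjoint matrices, with $b$ in place of $a$ and $m'=jm$. It gives
\begin{equation}\label{eq:exQ}
\E_\iota\tr(\BQ^\iota-b\BI)_+\le b\epsilon jm+2\epsilon m\le3\epsilon m .
\end{equation}

\subsubsection{Trimming}
Multiply $\BA^\iota$ on the left by $\phi(\BP^\iota)$, where $\phi(v)=1$ for $v\le a$ and $\phi(v)=\sqrt{a/v}$ for $v>a$. The resulting pencil has $\BP\preceq a\BI$, and its mass is smaller by exactly $\tr(\BP^\iota-a\BI)_+$. Its matrix $\BQ$ is at most $\BQ^\iota$, because $\phi\le1$.

Next apply the analogous multiplication on the right, with $b$ in place of $a$. This costs at most $\tr(\BQ^\iota-b\BI)_+$ in mass and does not increase $\BP$. We obtain a bounded pencil that has the same rank as $\BA^\iota$ at every point. By~\eqref{eq:exP} and~\eqref{eq:exQ}, its mass $\mu^\iota\le m$ satisfies
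\[
\E_\iota\,\mu^\iota\ge\mu-6\epsilon m .
\]

\subsubsection{The list}
For each $s$, the mean size of $\CX_{s,\xi}$ is $\rho2^{-w}$. So at most a fraction $\epsilon$ of the triples have
\[
|\CX_{s,\xi}|>r':=\lceil\rho2^{-w}/\epsilon\rceil=O(r^{2/3}).
\]
Call these triples \emph{large}. Take an $\epsilon$-good list $\mathcal H'$ in $\C^{r'}$ of size $O((r')^\sigma)$.

We form a new list with one vector for each triple $\iota$ and each $\Bv\in\mathcal H'$. If $\iota$ is large, the vector is zero. Otherwise it is $\sum_i\Bv[i]\Bh_{x_i,y}$, where $x_1,x_2,\dots$ enumerate $\CX_{s,\xi}$. This list depends on neither $\BA$ nor $m$.

If $\iota$ is not large, the value of $\BA$ at the vector indexed by $(\iota,\Bv)$ is $\sqrt{\rho2^{-w}}\,\BA^\iota(\Bv)$, where $\BA^\iota$ is padded with zero coefficients to $r'$ variables. Its mean rank over $\Bv\in\mathcal H'$ is therefore at least $\mu^\iota-\epsilon m$. The large triples contribute at most $\epsilon m$ to $\E_\iota\,\mu^\iota$. Hence the mean rank of $\BA$ over the new list is at least $\mu-8\epsilon m$.

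After deleting the $\rho-r$ added coordinates, we have an $8\epsilon$-good list in $\C^r$ of size
\[
J\,2^{d+w}\,|\mathcal H'|\le r^{1/3+2\sigma/3+o(1)} .
\]
Since $\epsilon$ was arbitrary, every $\sigma'>(1+2\sigma)/3$ is attainable. \qed

\subsection{A Fixed Number of Antennas}\label{app:fixed}

We prove Theorem~\ref{thm:conv}(c). Let $q=\lfloor K^{1/(L-1)}\rfloor$, and write $\mult_{\Bh}\varphi$ for the order of vanishing of a polynomial $\varphi$ at $\Bh$.

The multiplicity version of the Schwartz--Zippel lemma~\cite{DKSS13} states that a nonzero polynomial of degree at most $m$ in $L-1$ variables has total multiplicity at most $mq^{L-2}$ on $[q]^{L-1}$. So a nonzero form of degree $m$ on $\C^L$ has mean multiplicity at most $m/q$ on the grid $\{1\}\times[q]^{L-1}$.

Consider the tuples of $q^{L-1}$ points on which some nonzero form of degree $m$ has a larger mean multiplicity. They form an algebraic set, because projection along the projective space of forms preserves Zariski-closed sets. This set omits the grid, so it has measure zero. Averaging over all subsets of $q^{L-1}$ users, we conclude that for almost every $\BH$, every nonzero form $\varphi$ satisfies
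\begin{equation}\label{eq:mult}
\sum_{k=1}^K\mult_{\Bh_k}\varphi\le\frac Kq\deg\varphi .
\end{equation}

We now use the notation of Section~\ref{sec:count}. Give $\Omega$ the linear matroid of the vectors $\BB_p\Bh$ over the field of rational functions in $\Bh$. Its rank is at most $T$. Let $\CP$ be a basis of $\Omega'$, and let $\BA_{\CP}(\Bh)$ and $\BA_{\Omega'}(\Bh)$ be the matrices with these vectors as columns. By~\eqref{eq:faith}, the map $\Bu\mapsto\Bu\BA_{\Omega'}(\Bh_k)$ embeds $\CN_k$ into the part of the row space of $\BA_{\Omega'}(\Bh_k)$ that vanishes on $\CP$. Hence
\[
\dim\CN_k\le\rank\BA_{\Omega'}(\Bh_k)-\rank\BA_{\CP}(\Bh_k)\le|\CP|-\rank\BA_{\CP}(\Bh_k).
\]
Let $\varphi$ be a nonzero $|\CP|\times|\CP|$ minor of $\BA_{\CP}(\Bh)$. It is a form of degree $|\CP|$. A determinant vanishes to an order at least equal to the corank of its matrix, so $\dim\CN_k\le\mult_{\Bh_k}\varphi$. By~\eqref{eq:mult}, condition~\eqref{eq:null} holds with $j=1$ and $\Delta=K/q$. Lemma~\ref{lem:greedy} gives $D(\BH)\le t+1+K/q$. \qed

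\end{document}
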